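\documentclass[10pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\sP}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
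\newtheorem{defin}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[A sharp displacement monotonicity condition]{A Sharp Displacement Monotonicity Condition for Degenerate Mean Field Games Master Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Hamiltonians with bounded second derivatives that propagate displacement monotonicity along the mean field games master equation, and we prove global well-posedness for all of them. The necessary and sufficient condition is that the usual monotonicity inequality hold for orthogonal variations of state and momentum, at gradients of convex functions. Strong convexity of the Hamiltonian is not needed, and both noises may be degenerate. If the noise term is read as a generator, one derivative of the data in the measure variable suffices. For smoother data the solution is fully $\cC^2$. This extends the well-posedness theorems of Bansil--M\'esz\'aros--Mou and Bansil--M\'esz\'aros.
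\end{abstract}

\maketitle

\section{Introduction}

The master equation, due to P.-L. Lions \cite{Lions}, describes the value of a mean field game (MFG) as a function of time, of the state of one agent and of the distribution of all agents. Its classical solutions are a principal tool for passing to the limit in games with many players \cite{CDLL,CD}. They exist for a short time under regularity assumptions alone. On long time intervals a structural condition is needed. The first one used was Lasry--Lions monotonicity \cite{CDLL,CCD,CD}. We are concerned with displacement monotonicity, which goes back to \cite{Ahu}.

Global classical solutions for displacement monotone data were constructed in \cite{GM} for deterministic potential games, and in \cite{GMMZ} for non-separable Hamiltonians with non-degenerate idiosyncratic noise. Bansil, M\'esz\'aros and Mou \cite{BMM} removed the idiosyncratic noise. They assume that the data are fully $\cC^2$, and that the Hamiltonian is strongly convex in the momentum and displacement monotone in the sense of \cite{MM}. Bansil and M\'esz\'aros \cite{BM} then observed that monotonicity need only hold after a change of variables $p\mapsto p-\alpha x$. This recovers the semi-monotone regime of \cite{MZ} as well as anti-monotone regimes. These two papers are the closest to ours. Other recent work treats monotonicity at the level of the running cost \cite{BHTY}, weak solutions \cite{Mey,LLMW}, and interaction through the controls \cite{JM,LLMS}. The conditions on the Hamiltonian in these works are sufficient ones, and we know of no earlier characterization.

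We study the equation
\begin{equation}\label{eq:master}
\left\{\begin{aligned}
&-\pa_tV+H(x,\mu,\pa_xV)+\int_{\R^d}\pa_\mu V(t,x,\mu,y)\cdot H_p(y,\mu,\pa_xV(t,y,\mu))\dd\mu(y)-\cA V=0,\\
&V(T,x,\mu)=G(x,\mu),
\end{aligned}\right.
\end{equation}
on $[0,T]\times\R^d\times\sP_2(\R^d)$. Here $\cA$ is the generator of the noise $\sigma B+\sigma_0B^0$, where $B$ is idiosyncratic, $B^0$ is common, and $\sigma,\sigma_0\in\R^{d\times d}$ are arbitrary. With $a_0=\sigma_0\sigma_0^\top$ and $a=\sigma\sigma^\top+a_0$, it acts on smooth functions by
\begin{equation}\label{eq:A}
\cA V=\tfrac12\tr(a\,\pa_{xx}V)+\tfrac12\int\tr(a\,\pa_{y}\pa_\mu V)\dd\mu+\int\tr(a_0\,\pa_{x\mu}V)\dd\mu+\tfrac12\iint\tr(a_0\,\pa_{\mu\mu}V)\dd\mu\dd\mu .
\end{equation}
The equation of \cite{BMM} is the case $\sigma=0$, $\sigma_0=\beta I_d$.

\medskip
{\bf Description of the results.} For random variables $\xi,\pi,\eta,\zeta$ put
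\begin{equation}\label{eq:Q}
\cQ_{\xi,\pi}(\eta,\zeta):=\E\Big[\zeta\cdot\big(H_{pp}\zeta+\tE[H_{p\mu}(\tilde\xi)\tilde\eta]\big)-\eta\cdot\big(H_{xx}\eta+\tE[H_{x\mu}(\tilde\xi)\tilde\eta]\big)\Big],
\end{equation}
where the derivatives of $H$ are evaluated at $(\xi,\cL_\xi,\pi)$ and tildes denote independent copies. Displacement monotonicity of $H$ says that $\cQ\ge0$ without restriction. We ask only that
\begin{equation}\label{eq:T}
\cQ_{\xi,\pi}(\eta,\zeta)\ge0\qquad\text{whenever }\ \E[\eta\cdot\zeta]=0\ \text{ and }\ \pi=\nabla\varphi(\xi)\ \text{ with $\varphi$ convex}.
\end{equation}
Our main result, Theorem \ref{thm:main}, states that \emph{\eqref{eq:T} holds if and only if, for every $T$ and every displacement monotone $G$, equation \eqref{eq:master} has a unique classical solution and this solution is displacement monotone at all times.} It improves on \cite{BMM,BM} in three ways.

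First, the structural condition is strictly weaker, and it is the weakest one that propagates displacement monotonicity. For example, the Hamiltonian $\frac12p^2+c\,p\sin(\int y\dd\mu)-\frac12x^2$ is displacement monotone, even after a change of variables as in \cite{BM}, only if $|c|\le2$. It satisfies \eqref{eq:T} exactly when $|c|\le4$.

Second, we do not assume strong convexity of $H$ in $p$, lower bounds on the costs, or uniform continuity of the second derivatives.

Third, we need no second derivatives of the data in $\mu$, even with common noise. We prove that $\pa_tV$, $\pa_xV$, $\pa_\mu V$ and $\cA V$ exist and are continuous, where $\cA$ is understood as a generator. For smoother data the four terms of \eqref{eq:A} exist separately. This distinction cannot be avoided: Example \ref{ex:rough} satisfies every hypothesis of \cite{BMM}, and its value function is not twice differentiable in $\mu$ for any $\beta$.

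The necessity statement concerns the propagation of monotonicity. Global solutions that are not monotone can exist without \eqref{eq:T}. As in \cite{BMM}, the noise coefficients are constant and $H$ does not depend on time.

Let us indicate where the ingredients come from. We use the Pontryagin system and its linearizations, as in \cite{CCD,CD,BMM}, and the local fixed point scheme of \cite{BLL}. Condition \eqref{eq:T} says that the linearized flow does not leave the cone $\{\E[\eta\cdot\zeta]\ge0\}$ through its boundary. This idea is familiar from invariant cones in dynamical systems \cite{Woj}. Finsler's lemma \cite{Fin} turns it into an inequality with an extra multiple of $\E[\eta\cdot\zeta]$, which we absorb by a random discount factor. Constant multiples of this kind occur in infinite horizon problems \cite{HL}. Strong convexity is avoided by estimating the velocity instead of the momentum, as is done for the control in \cite{BHTY}. The view of the common noise as a diffusion along translations is used in \cite{MB,Mey} for weak solutions. To reach classical solutions we use Brownian scaling, which makes the time horizon a parameter of the system. Then $\pa_tV$ is a first variation, and the equation itself yields $\cA V$.

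Section \ref{sec:2} contains the assumptions and the algebraic consequences of \eqref{eq:T}. Section \ref{sec:3} relates the master equation to decoupling fields. Section \ref{sec:4} proves the a priori estimates, and Section \ref{sec:5} the regularity of the solution. Section \ref{sec:6} shows that \eqref{eq:T} is necessary. The main theorem and the examples are in Section \ref{sec:7}.

\section{Notation, setting and assumptions}\label{sec:2}

We work on a product probability space $\Omega_0\times\Omega_1$. The first factor carries the Brownian motion $B^0$. The second carries the Brownian motion $B$ and an independent atomless $\sigma$-algebra $\cF_0$. Let $(\cF_s)$ be the augmented filtration generated by $\cF_0,B,B^0$. We put $N:=\sigma B+\sigma_0B^0$ and $\bH:=L^2(\cF_0;\R^d)$. The expectation and the law with respect to $\omega^1$ alone are denoted by $\E^1$ and $\cL^1$. For $Z=Z(\omega^0,\omega^1)$ we write $\tilde Z=Z(\omega^0,\tilde\omega^1)$, and $\tE$ integrates in $\tilde\omega^1$.

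\subsection{Calculus on the Wasserstein space}
The space $\sP_2=\sP_2(\R^d)$ carries the distance $W_2$, and continuity in $\mu$ refers to this distance. Let $M_2(\mu):=W_2(\mu,\delta_0)$ and $\Gamma(x,\mu):=1+|x|+M_2(\mu)$. A function has \emph{polynomial growth} if it is bounded by $C\Gamma^q$ for some $C,q$.

A function is $\cC^1$ if it is continuous and its Euclidean derivatives and its Lions derivative $\pa_\mu\varphi(\mu,y)$ exist and are jointly continuous in all variables, including $y\in\R^d$ (see \cite[Vol.~I, Ch.~5]{CD}). It is \emph{fully $\cC^2$} if these derivatives are again $\cC^1$. Suppose that
\[
\tfrac{\rm d}{{\rm d}\eps}\big|_{\eps=0}\,\varphi(\cL_{\xi+\eps\eta})=\E[\psi(\cL_\xi,\xi)\cdot\eta]\qquad(\xi,\eta\in\bH),
\]
where $\psi$ is continuous and grows at most linearly in $y$, locally uniformly in $\mu$. Then this G\^ateaux derivative is continuous on $\bH$, so $\varphi$ is $\cC^1$ and $\pa_\mu\varphi=\psi$.

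Derivatives of the data are written as subscripts. Thus $H_{px}=H_{xp}^\top$ is the Jacobian of $H_p$ in $x$. When only one argument of a Lions derivative is displayed, it is $y$.

\subsection{Standing assumptions and classical solutions}
The following assumption is in force throughout.

\begin{assum}\label{as:1}
The functions $G,H,G_x,H_x,H_p$ are $\cC^1$. All first derivatives of $G_x,H_x,H_p$ are bounded by $L$ in operator norm. For some $C,q$,
\[
|G_\mu(x,\mu,y)|+|H_\mu(x,\mu,y,p)|\le C(\Gamma(x,\mu)+|p|)^q(1+|y|).
\]
\end{assum}

A constant is \emph{universal} if it depends only on $L$ and $T$.

\begin{rmk}
The hypotheses of \cite{BMM} imply Assumption \ref{as:1}. Only the last bound needs comment. Uniform continuity of $\pa_yG_\mu$ and $G_{\mu\mu}$ gives, by integration, $|G_\mu(x,\mu,y)-G_\mu(0,\delta_0,y)|\le C\Gamma^2(1+|y|)$. Hence $G_\mu(0,\delta_0,\cdot)\in L^2(\mu)$ for every $\mu\in\sP_2$, which forces linear growth. The same applies to $H$.
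\end{rmk}

The next assumption is used only where it is mentioned.

\begin{assum}\label{as:2}
The functions $G,H,G_x,H_x,H_p$ are fully $\cC^2$. The second derivatives of $G_x,H_x,H_p$ are bounded, and those of $G,H$ are bounded by $C(\Gamma+|p|)^q$.
\end{assum}

For $\varphi$ of polynomial growth and $\xi\in\bH$ with law $\mu$, let
\[
P_h\varphi(x,\mu):=\E\,\varphi\big(x+N_h,\cL^1(\xi+N_h)\big).
\]
We say that $\cA\varphi$ \emph{exists} if the quotients $(P_h\varphi-\varphi)/h$ have polynomial growth uniformly for small $h$ and converge pointwise as $h\downarrow0$. The limit is $\cA\varphi$. Suppose that $\varphi$ is fully $\cC^2$ and that its derivatives are bounded by $C\Gamma^q(1+|y|)(1+|y'|)$, where $y,y'$ are the variables of the Lions derivatives. Then It\^o's formula for conditional laws \cite[Vol.~II, Sec.~4.3]{CD} shows that $\cA\varphi$ exists and is given by \eqref{eq:A}. Without noise, $\cA=0$.

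\begin{defin}\label{def:sol}
A continuous function $V$ of polynomial growth on $[0,T]\times\R^d\times\sP_2$ is a \emph{classical solution} if the following hold.
\begin{enumerate}
\item[(a)] $V(t,\cdot)$ and $\pa_xV(t,\cdot)$ are $\cC^1$, with derivatives jointly continuous for $t\in[0,T]$. The derivatives $\pa_{xx}V,\pa_{x\mu}V$ are bounded, and $|\pa_\mu V|\le C\Gamma^q(1+|y|)$.
\item[(b)] $\pa_tV$ exists and is continuous for $t<T$, with polynomial growth locally uniformly in $t\in[0,T)$.
\item[(c)] $\cA V(t,\cdot)$ exists for $t<T$, and \eqref{eq:master} holds at every point.
\end{enumerate}
\end{defin}

By the equation, $\cA V$ is then continuous. Some growth restriction is needed for uniqueness. Indeed, let $d=1$, $\sigma=0$, $\sigma_0=1$, $G=0$ and $H=p^2/2$. Then $w(T-t,\int y\dd\mu)$ solves \eqref{eq:master}--\eqref{eq:A} whenever $w$ is a Tychonoff solution of $\pa_\tau w=\frac12w''$ with zero initial value.

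\subsection{Tangential displacement monotonicity}
Recall that $G$ is \emph{displacement monotone} if
\[
\E\big[(G_x(\xi',\cL_{\xi'})-G_x(\xi,\cL_\xi))\cdot(\xi'-\xi)\big]\ge0\qquad(\xi,\xi'\in\bH).
\]
Differentiating and integrating along segments, we see that this is equivalent to
\begin{equation}\label{eq:Gmon}
\E\big[\eta\cdot\big(G_{xx}\eta+\tE[G_{x\mu}(\tilde\xi)\tilde\eta]\big)\big]\ge0\qquad(\xi,\eta\in\bH).
\end{equation}
In the same way, displacement monotonicity of $H$ in the sense of \cite{MM,BMM} is equivalent to $\cQ\ge0$ on $\bH^4$.

\begin{defin}\label{def:T}
We call $(\xi,\pi)\in\bH^2$ a \emph{convex pair} if $\pi=\nabla\varphi(\xi)$ for a convex function $\varphi$ with Lipschitz gradient. We say that $H$ is \emph{tangentially displacement monotone} if $\cQ_{\xi,\pi}(\eta,\zeta)\ge0$ for all convex pairs $(\xi,\pi)$ and all $\eta,\zeta\in\bH$ with $\E[\eta\cdot\zeta]=0$.
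\end{defin}

The function $\cQ$ is continuous on $\bH^4$, by dominated convergence. It depends only on the joint law of its arguments. Hence the condition extends to all square integrable variables on $\Omega_1$, and so does \eqref{eq:Gmon}.

\begin{lem}\label{lem:alg}
Let $G$ be displacement monotone and $H$ tangentially displacement monotone.
\begin{enumerate}
\item[(i)] $G_{xx}\ge0$, $H_{pp}\ge0$ and $H_{xx}\le0$ everywhere.
\item[(ii)] Let $(\xi,\pi)$ be a convex pair and let $\eta,\zeta$ be arbitrary. Then $R:=\cQ_{\xi,\pi}(\eta,\zeta)+4L|\E[\eta\cdot\zeta]|$ satisfies
\[
R\ge0,\qquad \E|H_{pp}\zeta|^2\le2LR+4L^2\,\E|\eta|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $(x,\mu,p)$ and $e\in\R^d$. Take a variable with law $\mu$ and redefine it to be $x$ on an event $A$ of probability $\eps$. Call the result $\xi_\eps$. Then $(\xi_\eps,p)$ is a convex pair, and
\[
0\le\cQ_{\xi_\eps,p}(e1_A,0)=-\eps\,e\cdot H_{xx}(x,\cL_{\xi_\eps},p)e+O(\eps^2).
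\]
Divide by $\eps$ and let $\eps\to0$. The other two signs follow in the same way, from $(0,e1_A)$ and from \eqref{eq:Gmon}.

(ii) We first recall the proof of Finsler's lemma. Write $\cQ=\cQ_{\xi,\pi}$ and $D(\eta,\zeta)=\E[\eta\cdot\zeta]$. Let $z,z'\in\bH^2$ satisfy $D(z)=1$ and $D(z')=-1$. The polynomial $s\mapsto D(z+sz')$ has roots $s_-<0<s_+$ with $s_+s_-=-1$. Therefore
\[
0\le|s_-|\,\cQ(z+s_+z')+s_+\cQ(z+s_-z')=(s_++|s_-|)\big(\cQ(z)+\cQ(z')\big).
\]
It follows that $\lambda:=\inf_{D(z)=1}\cQ(z)$ is finite and that the quadratic form $\cQ_\lambda:=\cQ-\lambda D$ is nonnegative on $\bH^2$. Testing it on $(\eta,\pm\eta)$ gives $|\lambda|\le4L$. Hence $R\ge\cQ_\lambda(\eta,\zeta)\ge0$. By the parallelogram law,
\[
\E[\zeta\cdot H_{pp}\zeta]=\cQ_\lambda(0,\zeta)\le2\cQ_\lambda(\eta,\zeta)+2\cQ_\lambda(\eta,0)\le2R+4L\,\E|\eta|^2 .
\]
Finally $H_{pp}^2\le LH_{pp}$, because $H_{pp}$ is symmetric and $0\le H_{pp}\le LI_d$.
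\end{proof}

\subsection{Plan of the proof}
We construct the field $U=\pa_xV$ first. Where it exists, it is the gradient of a convex function, by Lemma \ref{lem:alg}(i). The characteristics therefore consist of convex pairs, and Lemma \ref{lem:alg}(ii) applies along them. This gives a universal bound for the inverse of the linearized system. That one bound yields global existence of $U$ and all the derivatives of $V$.

\section{Decoupling fields and convexity of the master field}\label{sec:3}

\subsection{Local theory}
For $f:\R^d\times\sP_2\to\R^d$, let $[f]$ be the maximum of $|f(0,\delta_0)|$ and the Lipschitz constant of $f$ for the distance $|x-x'|+W_2(\mu,\mu')$. A \emph{Lipschitz field} on $[t_0,T]$ is a continuous map $U(t,x,\mu)\in\R^d$ with $\sup_t[U(t)]<\infty$. Given such a field, put $b(t,x,\mu):=H_p(x,\mu,U(t,x,\mu))$. For $\xi\in\bH$ with law $\mu$, solve
\[
X^\xi_s=\xi-\int_t^sb(r,X_r^\xi,\rho_r)\dd r+N_s-N_t,\qquad\rho_s=\cL^1(X_s^\xi).
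\]
Let $X^x$ solve the same equation with initial value $x$ and the same $\rho$. For either process set $Y_s=U(s,X_s,\rho_s)$.

The noise is additive, so these equations are uniquely solvable for each $\omega^0$. The flow $\rho$ depends on $\xi$ only through $\mu$, we have $X^\xi=X^x|_{x=\xi}$, and $(X^x,\rho)$ is a Markov process. Gr\"onwall's inequality, applied first to $X^\xi$ in $L^2(\Omega_1)$ and then to $X^x$, gives the pathwise bounds
\begin{equation}\label{eq:flow}
\begin{aligned}
\Gamma(X_s^x,\rho_s)&\le C\Big(\Gamma(x,\mu)+\sup_{r\le T}(|B_r|+|B_r^0|)\Big),\\
|X_s^x-X_s'|+W_2(\rho_s,\rho_s')&\le e^{C(s-t)}\big(|x-x'|+W_2(\mu,\mu')\big).
\end{aligned}
\end{equation}
Here $(X',\rho')$ starts from $(x',\mu')$, and $C$ depends on the data and on $\sup_t[U(t)]$.

We call $U$ a \emph{decoupling field} if, for all $(t,x,\mu)$,
\begin{equation}\label{eq:dec}
U(t,x,\mu)=\E\Big[G_x(X_T^x,\rho_T)-\int_t^TH_x(X_s^x,\rho_s,Y_s^x)\dd s\Big].
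\end{equation}
By the Markov property, $Y_s-\int_t^sH_x\dd r$ is then a martingale, both along $X^x$ and along $X^\xi$. With $\ell:=p\cdot H_p-H$, the \emph{master field} of $U$ is
\begin{equation}\label{eq:V}
V(t,x,\mu):=\E\Big[G(X_T^x,\rho_T)+\int_t^T\ell(X_s^x,\rho_s,Y_s^x)\dd s\Big].
\end{equation}
It is continuous and has polynomial growth.

\begin{lem}\label{lem:local}
There is at most one decoupling field on a given interval $[t_0,T]$. A decoupling field on $[t_1,T]$ with $[U(t_1)]\le\Lambda$ extends to $[(t_1-\delta)^+,T]$, where $\delta>0$ depends only on $\Lambda$ and the data. The case $t_1=T$, $U(T)=G_x$ is included.
\end{lem}

\begin{proof}
We follow \cite{BLL}, and we may assume $\Lambda\ge1$. By the Markov property, an extension is a decoupling field if and only if it is a fixed point of
\[
\Psi U(t,x,\mu):=\E\Big[U(t_1,X_{t_1}^x,\rho_{t_1})-\int_t^{t_1}H_x(X^x_s,\rho_s,Y^x_s)\dd s\Big].
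\]
Consider the Lipschitz fields on $[(t_1-\delta)^+,t_1]$ with the given value at $t_1$ and with $[U(t)]\le2\Lambda$. They form a complete space for the norm $\|U\|_*:=\sup|U|/\Gamma$. By \eqref{eq:flow} and the equation for $X$, we have $[\Psi U(t)]\le\Lambda+C\sqrt\delta$. By Gr\"onwall's inequality, the flows of two such fields $U,U'$ differ by at most $C\delta\|U-U'\|_*$ times the first bound in \eqref{eq:flow}. Hence $\|\Psi U-\Psi U'\|_*\le C\delta\|U-U'\|_*$. So $\Psi$ is a contraction of this space when $\delta$ is small. For uniqueness, choose $\Lambda$ bounding both fields at all times, and go back from $T$ in steps of length $\delta$.
\end{proof}

\subsection{Convexity}
The next proof is the classical sufficiency argument for the maximum principle.

\begin{lem}\label{lem:convex}
Suppose that $G_{xx}\ge0$ and $H_{pp}\ge0\ge H_{xx}$. If $U$ is a decoupling field, then its master field is convex in $x$ and $\pa_xV=U$.
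\end{lem}

\begin{proof}
Let $(X,Y)$ and $(X',Y')$ start from $x$ and $x'$, with the same $\rho$. Let $b,b'$ be the values of $H_p$ along them. Convexity in $p$ and then concavity in $x$ give
\[
\ell(X',\rho,Y')\ge Y\cdot b'-H(X',\rho,Y)\ge\ell(X,\rho,Y)+Y\cdot(b'-b)-H_x(X,\rho,Y)\cdot(X'-X).
\]
Also $G(X'_T,\rho_T)-G(X_T,\rho_T)\ge Y_T\cdot(X_T'-X_T)$. Integration by parts gives
\[
\E[Y_T\cdot(X_T'-X_T)]=U(t,x,\mu)\cdot(x'-x)+\E\int_t^T\big(H_x(X,\rho,Y)\cdot(X'-X)-Y\cdot(b'-b)\big)\dd s .
\]
Adding, we find $V(t,x',\mu)\ge V(t,x,\mu)+U(t,x,\mu)\cdot(x'-x)$. Thus $V(t,\cdot,\mu)$ is convex and $U(t,\cdot,\mu)$ is a continuous selection of its subdifferential.
\end{proof}

\subsection{The link with the master equation}
No monotonicity is used in this subsection.

\begin{prop}\label{prop:link}
\begin{enumerate}
\item[(i)] If $V$ is a classical solution, then $\pa_xV$ is a decoupling field and $V$ is its master field. In particular, there is at most one classical solution.
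\item[(ii)] Let $U$ be a decoupling field on $[0,T]$. Suppose that its master field $V$ satisfies $\pa_xV=U$ and conditions {\rm(a)}, {\rm(b)} of Definition \ref{def:sol}. Then $V$ is a classical solution.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $U=\pa_xV$ is a Lipschitz field. Fix $e\in\R^d$ and $t<T$. Join the point $(t,\,x+e+N_{t+h}-N_t,\,\xi+N_{t+h}-N_t)$ to $(t+h,X^x_{t+h}+e,X^\xi_{t+h})$ by a segment. The increments along it are $h$ and the integrals of the two drifts. By (a), (b), \eqref{eq:flow} and dominated convergence,
\begin{equation}\label{eq:step}
\frac{\E V(t+h,X^x_{t+h}+e,\rho_{t+h})-P_hV(t,x+e,\mu)}h\longrightarrow\pa_tV-\pa_xV\cdot b(t,x,\mu)-\int\pa_\mu V(y)\cdot b(t,y,\mu)\dd\mu(y)
\end{equation}
as $h\downarrow0$, with the derivatives evaluated at $(t,x+e,\mu)$. The quotients have polynomial growth uniformly for small $h$.

(ii) The Markov property gives $V(t,x,\mu)=\E[V(t+h,X^x_{t+h},\rho_{t+h})+\int_t^{t+h}\ell\dd s]$. Together with \eqref{eq:step} for $e=0$, this shows that $\cA V$ exists and equals
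\[
-\ell(x,\mu,U)-\pa_tV+U\cdot b+\int\pa_\mu V\cdot b\dd\mu .
\]
Since $U\cdot b-\ell=H$, this is \eqref{eq:master}.

(i) Put $Y_s^e:=U(s,X_s^x+e,\rho_s)$ and $b_s:=b(s,X_s^x,\rho_s)$. Apply \eqref{eq:step} and the equation at the point $(s,X^x_s,\rho_s)$. By the Markov property, the continuous function $s\mapsto\E V(s,X_s^x+e,\rho_s)$ has the continuous right derivative $\E[H(X_s^x+e,\rho_s,Y_s^e)-Y_s^e\cdot b_s]$. Hence
\[
V(t,x+e,\mu)=\E\Big[G(X_T^x+e,\rho_T)+\int_t^T\big(Y_s^e\cdot b_s-H(X_s^x+e,\rho_s,Y_s^e)\big)\dd s\Big].
\]
For $e=0$ this is \eqref{eq:V}. We have $|Y^e_s-Y^x_s|\le C|e|$ and $b_s=H_p(X_s^x,\rho_s,Y_s^x)$. So the integrand equals $(\ell-H_x\cdot e)(X^x_s,\rho_s,Y^x_s)+O(|e|^2)$. Differentiating at $e=0$ gives \eqref{eq:dec}. Uniqueness now follows from Lemma \ref{lem:local}.
\end{proof}

\section{A priori estimates and propagation of displacement monotonicity}\label{sec:4}

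In this section and the next, $G$ is displacement monotone and $H$ is tangentially displacement monotone. Let $U$ be a decoupling field on $[t_0,T]$.

\subsection{The rescaled Pontryagin system}
We rescale $[T-\tau,T]$ to $[0,1]$. For $\tau\in[0,T-t_0]$, let $\Theta^x=(X^x,Y^x)$ and $\Theta^\xi=(X^\xi,Y^\xi)$ now be defined by
\begin{equation}\label{eq:fb}
\begin{aligned}
X_s&=X_0-\tau\int_0^sH_p(X_r,\rho_r,Y_r)\dd r+\sqrt\tau N_s,\qquad\rho_s=\cL^1(X_s^\xi),\\
Y_s&=U(T-\tau(1-s),X_s,\rho_s)=\E\Big[G_x(X_1,\rho_1)-\tau\int_s^1H_x(X_r,\rho_r,Y_r)\dd r\,\Big|\,\cF_s\Big],
\end{aligned}
\end{equation}
with $X_0=x$ and $X_0=\xi$ respectively. The last equality follows from Brownian scaling, and so does
\begin{equation}\label{eq:Vs}
U(T-\tau,x,\mu)=Y_0^x,\qquad V(T-\tau,x,\mu)=\E\Big[G(X_1^x,\rho_1)+\tau\int_0^1\ell(X_s^x,\rho_s,Y_s^x)\dd s\Big].
\end{equation}
Put $\Xi:=\Gamma(x,\mu)+\sup_{s\le1}(|B_s|+|B_s^0|)$.

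\begin{lem}\label{lem:path}
There is a constant $C_U$, depending on $U$, such that $|\Theta_s^x|+M_2(\rho_s)\le C_U\Xi$. If $(\Theta',\rho')$ corresponds to the parameters $((1+\eps)\tau,x',\mu')$, with $|\eps|\le\frac12$, then
\[
|\Theta_s'-\Theta_s^x|+W_2(\rho'_s,\rho_s)\le C_U\big(|x-x'|+W_2(\mu,\mu')+|\eps|\,\Xi\big).
\]
\end{lem}

\begin{proof}
In view of \eqref{eq:flow}, only the case $(x',\mu')=(x,\mu)$ needs proof. Fix $\eps$ and set
\[
\psi(\tau):=\sup_{x,\mu}\frac{|U(T-(1+\eps)\tau,x,\mu)-U(T-\tau,x,\mu)|}{\Gamma(x,\mu)},\qquad\bar\psi(\tau):=|\eps|+\int_0^\tau\psi .
\]
The function $\psi$ is bounded and measurable. In the forward equation, the change of the factors $\tau$ and $\sqrt\tau$ contributes at most $C|\eps|\Xi$. The change of the time argument of $U$ contributes at most $C\tau\int_0^1\psi(\tau(1-r))\dd r\,\Xi$. Gr\"onwall's inequality, first for $X^\xi$ and then for $X^x$, gives
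\[
|X_s'-X_s^x|+W_2(\rho_s',\rho_s)\le C\bar\psi(\tau)\Xi,\qquad|Y'_s-Y_s^x|\le C\big(\bar\psi(\tau)+\psi(\tau(1-s))\big)\Xi .
\]
Insert these bounds in the last expression of \eqref{eq:fb} at $s=0$. Since $\E\,\Xi\le C\Gamma$, we obtain $\psi\le C\bar\psi$. Hence $\psi\le C|\eps|$.
\end{proof}

\subsection{The linearized system}
Let $\bS$ be the Banach space of continuous adapted processes $w=(u,v)$ on $[0,1]$, with values in $\R^d\times\R^d$ and with $\|w\|^2:=\E\sup_s|w_s|^2<\infty$. For square integrable adapted processes $f^1,f^2$ and $f^3\in L^2(\cF_1)$, let
\[
\cI(f^1,f^2,f^3)_s:=\Big(-\tau\int_0^sf_r^1\dd r,\ \E\Big[f^3-\tau\int_s^1f_r^2\dd r\,\Big|\,\cF_s\Big]\Big).
\]
Define bounded operators on $\bS$ by
\begin{align*}
\cD^xw&:=\cI\big(H_{px}u+H_{pp}v,\ H_{xx}u+H_{xp}v,\ G_{xx}u_1\big),\\
\cM^xw&:=\cI\big(\tE[H_{p\mu}(\tilde X^\xi)\tilde u],\ \tE[H_{x\mu}(\tilde X^\xi)\tilde u],\ \tE[G_{x\mu}(\tilde X_1^\xi)\tilde u_1]\big),
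\end{align*}
with coefficients evaluated along $(X^x,\rho,Y^x)$. Define $\cD^\xi,\cM^\xi$ in the same way along $(X^\xi,\rho,Y^\xi)$, and put $\cK:=\cD^\xi+\cM^\xi$.

\begin{prop}\label{prop:inv}
The operators $I-\cK$, $I-\cD^x$ and $I-\cD^\xi$ are invertible on $\bS$. Their inverses are bounded by a universal constant and are strongly continuous in $(\tau,x,\xi)$. Moreover, if $\eta\in\bH$ and $(u,v)=(I-\cK)^{-1}(\eta,0)$, then $\E[\eta\cdot v_0]\ge0$.
\end{prop}

\begin{proof}
\emph{Step 1: a discounted identity.} Let $\theta\in[0,1]$ and $c:=\theta\tau$. Suppose that $w=(u,v)\in\bS$ solves
\[
w=(\eta,0)+\theta\cK w+\theta\cI(f),\qquad f=(f^1,f^2,f^3).
\]
Define
\[
D_s:=\E^1[u_s\cdot v_s],\qquad R_s:=\cQ_{X_s^\xi,Y_s^\xi}(u_s,v_s)+4L|D_s|,\qquad\kappa_s:=\exp\Big(-4Lc\int_0^s\sgn D_r\dd r\Big),
\]
where $\cQ$ is computed on $\Omega_1$ for fixed $\omega^0$. By Lemmas \ref{lem:alg}(i) and \ref{lem:convex}, $(X_s^\xi,Y_s^\xi)$ is a convex pair for fixed $\omega^0$. So Lemma \ref{lem:alg}(ii) applies to $R_s$.

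The weight $\kappa$ is adapted, depends only on $\omega^0$, and lies between $e^{-4LT}$ and $e^{4LT}$. It satisfies $\dot\kappa D=-4Lc\,\kappa|D|$. The process $\kappa u$ is absolutely continuous, so we may integrate $\kappa\,u\cdot v$ by parts with no bracket term. The terms containing $H_{px}$ and $H_{xp}$ cancel, and we get
\begin{equation}\label{eq:energy}
\E[\eta\cdot v_0]=\E[\kappa_1D_1]+c\,\E\int_0^1\kappa_s\big(R_s+f_s^1\cdot v_s-f_s^2\cdot u_s\big)\dd s .
\end{equation}
By \eqref{eq:Gmon}, $D_1\ge\theta\,\E^1[f^3\cdot u_1]$. For $f=0$ and $\theta=1$ we obtain $\E[\eta\cdot v_0]\ge0$.

\emph{Step 2: the estimate.} Let $\eta=0$, and let $\|f\|$ be the $L^2$ norm of $f$. Since $R\ge0$, \eqref{eq:energy} gives $c\,\E\int_0^1R_s\dd s\le C\|f\|\|w\|$. The component $v$ enters the forward equation only through $H_{pp}v$. Lemma \ref{lem:alg}(ii) therefore gives
\[
\E|\dot u_s|^2\le Cc^2\,\E\big[R_s+|u_s|^2+|f_s^1|^2\big].
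\]
By Gr\"onwall's inequality, $\|u\|^2\le C(\|f\|\|w\|+\|f\|^2)$. The backward equation, with Gr\"onwall's and Doob's inequalities, gives $\|v\|^2\le C(\|u\|^2+\|f\|^2)$. Thus $\|w\|\le C\|f\|$, with $C$ universal.

\emph{Step 3: invertibility.} Suppose that $w-\theta\cK w=g\in\bS$. Then $w-g=\theta\cK(w-g)+\theta\cK g$, and $\cK g=\cI(f)$ with $\|f\|\le C\|g\|$. By Step 2,
\[
\|w\|\le C\|(I-\theta\cK)w\|\qquad(w\in\bS,\ 0\le\theta\le1).
\]
The method of continuity shows that $I-\cK$ is invertible. For $\cD^x$ and $\cD^\xi$ the proof is the same, with $\kappa=1$ and $R_s=\E^1[v_s\cdot H_{pp}v_s-u_s\cdot H_{xx}u_s]$.

Finally, let the parameters converge. The coefficients are bounded and converge in probability, so the operators converge strongly. Their inverses are uniformly bounded, and hence converge strongly too.
\end{proof}

\subsection{First variations and global existence of the decoupling field}
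We write $\delta_\eta$ for the derivative at $\eps=0$ when $\xi$ is replaced by $\xi+\eps\eta$. Operators act on matrix valued processes column by column.

\begin{prop}\label{prop:var}
The following derivatives exist in $\bS$, the last two for $\tau>0$:
\begin{gather*}
J^x:=\pa_x\Theta^x=(I-\cD^x)^{-1}(I_d,0),\qquad\delta_\eta\Theta^\xi=(I-\cK)^{-1}(\eta,0),\qquad\delta_\eta\Theta^x=(I-\cD^x)^{-1}\cM^x\delta_\eta\Theta^\xi,\\
\pa_\tau\Theta^\xi=(I-\cK)^{-1}g^\xi,\qquad\pa_\tau\Theta^x=(I-\cD^x)^{-1}\big(g^x+\cM^x\pa_\tau\Theta^\xi\big).
\end{gather*}
Here $g:=(N/(2\sqrt\tau),0)+\tau^{-1}\cI(H_p,H_x,0)$, evaluated along the indicated solution. All five derivatives are continuous in $(\tau,x,\xi)$.
\end{prop}

\begin{proof}
Let $w^\eps$ be the difference quotient of $\Theta^\xi$ in the direction $\eta$. By Lemma \ref{lem:path}, $\sup_s|w^\eps_s|\le C_U(|\eta|+\|\eta\|_{L^2})$. Subtract the two systems \eqref{eq:fb} and use the fundamental theorem of calculus. This gives
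\[
w^\eps=(\eta,0)+\cK w^\eps+\cI(f^\eps).
\]
Each term of $f^\eps$ is the product of $w^\eps$ (or of $\tilde w^\eps$, under $\tE$) with the difference between a coefficient averaged along a segment and its value at $\eps=0$. These differences are bounded and tend to zero pointwise. By dominated convergence $\|f^\eps\|\to0$. Proposition \ref{prop:inv} gives $w^\eps\to(I-\cK)^{-1}(\eta,0)$.

The other cases are proved in the same way, treating $\Theta^\xi$ before $\Theta^x$. In each case Lemma \ref{lem:path} dominates the quotients by a square integrable variable. For the derivatives in $\tau$ one may take $C(\Xi+|\xi|)/\tau$. Continuity follows from the formulas and Proposition \ref{prop:inv}.
\end{proof}

\begin{cor}\label{cor:global}
There is a decoupling field $U$ on $[0,T]$, and its Lipschitz constant in $(x,\mu)$ is universal. Its master field is displacement monotone at every time.
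\end{cor}

\begin{proof}
Let $U$ be a decoupling field on $[t_0,T]$. By \eqref{eq:Vs} and the last two propositions, $|\pa_xU|\le C$ and $|\delta_\eta U|\le C\|\eta\|_{L^2}$, with $C$ universal. Integration along segments bounds the Lipschitz constant. Then \eqref{eq:dec} gives $|U(t,0,\delta_0)|\le C+C\int_t^T|U(s,0,\delta_0)|\dd s$, where $C$ depends only on the data. So $[U(t_0)]$ is bounded independently of $t_0$, and finitely many applications of Lemma \ref{lem:local} reach $t=0$.

Next, $Y_0^\xi=U(T-\tau,\xi,\cL_\xi)$. The last assertion of Proposition \ref{prop:inv} shows that $\eps\mapsto\E[\eta\cdot U(t,\xi+\eps\eta,\cL_{\xi+\eps\eta})]$ is nondecreasing. Since $U=\pa_xV$, this is displacement monotonicity.
\end{proof}

\section{Pointwise representation and regularity of the master field}\label{sec:5}

Let $U$ be the field of Corollary \ref{cor:global}, and let $V$ be its master field.

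\subsection{First order derivatives}
Let $\bS_0\subset\bS$ be the closed subspace of processes adapted to $(B,B^0)$. The operator $\cM^x$ takes values in $\bS_0$. The operator $\cD^x$ preserves $\bS_0$, and so does $(I-\cD^x)^{-1}$, because the method of continuity applies in $\bS_0$.

Let $F=(F^x)_{x\in\R^d}$ be a bounded continuous family in $\bS_0$. By independence it can be evaluated at $x=\xi$, and $\|F^\xi\|^2=\int\|F^x\|^2\dd\mu(x)$. The equation
\begin{equation}\label{eq:field}
K^x=\cD^xK^x+\cM^xK^\xi+F^x\qquad(x\in\R^d)
\end{equation}
has exactly one solution among such families, namely
\[
(\cS F)^x:=(I-\cD^x)^{-1}\big(F^x+\cM^x(I-\cK)^{-1}F^\xi\big).
\]
Indeed, setting $x=\xi$ in either formula gives $K^\xi=(I-\cK)^{-1}F^\xi$. By Proposition \ref{prop:inv}, $\cS$ is universally bounded for the norm $\sup_x\|F^x\|$. It preserves bounded pointwise convergence of families. It also preserves joint continuity in $x$ and the parameters, for uniformly bounded families.

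Let $j^y$ be the first component of $J^y$. Define
\[
\cN^x(y):=\cI\big(\tE[H_{p\mu}(\tilde X^y)\tilde j^y],\ \tE[H_{x\mu}(\tilde X^y)\tilde j^y],\ \tE[G_{x\mu}(\tilde X_1^y)\tilde j_1^y]\big),\qquad K(y):=\cS\cN(y),
\]
with coefficients along $(X^x,\rho,Y^x)$. Let $k^x(y)$ be the first component of $K^x(y)$. For unit vectors $e$, the norms $\|J^xe\|$ and $\|K^x(y)e\|$ are universally bounded. Both $J^x$ and $K^x(y)$ are continuous in $(\tau,x,\mu,y)$, up to $\tau=0$.

\begin{prop}\label{prop:C1}
Let $\gamma$ be the law of $(\xi,\eta)$. Then
\begin{equation}\label{eq:kernel}
\delta_\eta\Theta^x=\int K^x(y)e\dd\gamma(y,e),\qquad\delta_\eta\Theta^\xi=J^\xi\eta+(\delta_\eta\Theta^x)|_{x=\xi}.
\end{equation}
The master field satisfies {\rm(a)} and {\rm(b)} of Definition \ref{def:sol}, and $\pa_{xx}V,\pa_{x\mu}V$ are bounded by a universal constant.
\end{prop}

\begin{proof}
The operator $I-\cD^\xi$ maps both sides of the second identity to $(\eta,0)+\cM^\xi\delta_\eta\Theta^\xi$, so they are equal. Consequently $\delta_\eta\Theta^x$ solves \eqref{eq:field} with $F^x=\cM^x(J^\xi\eta)$. Since $(\tilde\xi,\tilde\eta)$ is independent of $\tilde B$, we have $F^x=\int\cN^x(y)e\dd\gamma(y,e)$. Bounded operators commute with this Bochner integral, which proves the first identity.

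It follows that $\pa_{xx}V$ and $\pa_{x\mu}V(y)$ are the second components of $J_0^x$ and $K_0^x(y)$. They are therefore continuous and universally bounded.

For a function $\phi(x,\mu,p)$ evaluated along $(X^x,\rho,Y^x)$, the chain rule and \eqref{eq:kernel} give $\delta_\eta\phi=\int\phi^\sharp(y)e\dd\gamma(y,e)$, where
\begin{equation}\label{eq:chain}
\phi^\sharp(y):=(\phi_x,\phi_p)K^x(y)+\tE\big[\phi_\mu(\tilde X^y)\tilde j^y+\phi_\mu(\tilde X^\xi)\tilde k^\xi(y)\big].
\end{equation}
We use this for $\phi=G$ and $\phi=\ell$. In both cases $\phi_x,\phi_p$ are bounded by $C\Xi^q$, and $|\phi_\mu(y)|\le C\Xi^q(1+|y|)$, after increasing $q$. The variable $\Xi$ has all moments and is independent of $(\tilde\xi,\tilde\eta)$. With Lemma \ref{lem:path}, this justifies differentiating \eqref{eq:Vs} under the expectation. We obtain
\begin{equation}\label{eq:Vmu}
\pa_\mu V(T-\tau,x,\mu,y)=\E\Big[G_1^\sharp(y)+\tau\int_0^1\ell_s^\sharp(y)\dd s\Big].
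\end{equation}
Each term is the expectation of a product of two factors that are continuous in $L^2$ with respect to the parameters. So \eqref{eq:Vmu} is continuous. By the Cauchy--Schwarz inequality it is bounded by $C\Gamma^{q+1}(1+|y|)$. This proves (a).

In the same way we differentiate \eqref{eq:Vs} in $\tau$. By Proposition \ref{prop:var}, $\pa_\tau\Theta^x$ and $\pa_\tau\Theta^\xi$ are continuous for $\tau>0$, with norms at most $C\Gamma/\sqrt\tau$. This proves (b).
\end{proof}

\subsection{Second order derivatives}

\begin{prop}\label{prop:C2}
Under Assumption \ref{as:2}, $V(t,\cdot)$ is fully $\cC^2$. Its second derivatives are jointly continuous in all variables and bounded by $C\Gamma^q(1+|y|)(1+|y'|)$ for some $C,q$.
\end{prop}

\begin{proof}
\emph{Step 1: $J$ and $K$ are bounded pathwise.} For $J$ this follows from Lemma \ref{lem:path}. Since $\pa_{x\mu}V$ is bounded, $U$ and $b$ are $W_1$-Lipschitz. Hence the Lipschitz estimate in \eqref{eq:flow} also holds with $W_1$, and $|\delta_\eta\Theta^x_s|\le C\,\E|\eta|$. In \eqref{eq:kernel} take $\eta=e1_A/\mathbb P(A)$ with $A=\{|\xi-y|<r\}$, and let $r\to0$. This gives $|K_s^x(y)|\le C$ a.s.\ when $\mu$ has full support. By continuity, it holds for all $\mu$.

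\emph{Step 2: derivatives of $J$ and $\cN$.} Call a continuous family in $\bS$ \emph{regular} if it has the following properties. It is differentiable in its space variables. Its derivative $\delta_\eta$ has the form $\int F'(y')e\dd\gamma(y',e)$. The space derivatives and the kernel $F'$ are bounded and jointly continuous in $\bS$. By Proposition \ref{prop:C1}, $\Theta^x$ is regular.

The coefficients of $\cD^x$ and $\cN^x(y)$ are now $\cC^1$ functions, with bounded derivatives, of $\Theta^x,\rho,\tilde X^y$. By Lemma \ref{lem:path} their difference quotients in $x$, in $y$ and in the direction $\eta$ are bounded. They converge in probability to the limits given by the chain rule, with kernels as in \eqref{eq:chain}. Denote perturbed objects by a subscript $\eps$. Then
\[
(I-\cD^x)\frac{J_\eps^x-J^x}\eps=\frac{\cD_\eps^x-\cD^x}\eps J_\eps^x .
\]
By Step 1 and dominated convergence, the right side converges in $\bS$. Its limit is obtained by applying the differentiated coefficients to $J^x$. So $J^x$ is regular, by Proposition \ref{prop:inv}. By the product rule, $\cN^x(y)$ is regular.

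\emph{Step 3: derivatives of $K$.} We have $\pa_yK=\cS\pa_y\cN$. In \eqref{eq:field} the process $K^\xi$ does not depend on $x$, so the argument for $J$ shows that $\pa_xK^x$ exists and is bounded and continuous. In the direction $\eta$, subtracting the two equations \eqref{eq:field} gives $(K_\eps-K)/\eps=\cS F_\eps$, where
\[
F_\eps^x=\frac{\cN_\eps^x-\cN^x}\eps+\frac{\cD_\eps^x-\cD^x}\eps K_\eps^x+\frac{\cM_\eps^x-\cM^x}\eps K_\eps^{\xi+\eps\eta}+\cM^x\frac{K_\eps^{\xi+\eps\eta}-K_\eps^\xi}\eps .
\]
The first two terms are treated as in Step 2. In the third, the quotients of the coefficients are dominated by $C(|\tilde\eta|+\|\eta\|_{L^2})$, and $K_\eps$ is bounded. The fourth converges to $\cM^x((\pa_xK)^\xi\eta)$. Thus $F^x_\eps$ is bounded in $\bS$ uniformly in $x$ and $\eps$, and converges for each $x$.

In the limit, $\eta$ appears either through the first identity in \eqref{eq:kernel}, or as a factor $\tilde\eta$ under $\tE$. In the latter case we condition on $(\tilde\xi,\tilde\eta)$, as we did for $\cM^x(J^\xi\eta)$. In both cases we obtain an integral against $\gamma$. Each term of its kernel has at most one factor that is not bounded pathwise, and that factor is bounded and continuous in $\bS$. So the kernel is bounded and continuous. Applying $\cS$ shows that $K^x(y)$ is regular.

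\emph{Step 4.} For $\phi=G$ and $\phi=\ell$, the functions $\phi_x,\phi_p,\phi_\mu$ are $\cC^1$, and their derivatives grow polynomially in $(x,\mu,p)$. Hence \eqref{eq:Vmu} can be differentiated by the product rule in $x$, in $y$ and in the direction $\eta$. The factors $\tilde\eta$ are treated as in Step 3. Continuity and the bounds follow from the Cauchy--Schwarz inequality, as for \eqref{eq:Vmu}.
\end{proof}

\section{Necessity of tangential displacement monotonicity}\label{sec:6}

\begin{prop}\label{prop:nec}
Suppose that for every displacement monotone $G$ satisfying Assumption \ref{as:1} there are $T>0$ and a classical solution of \eqref{eq:master} that is displacement monotone at all times. Then $H$ is tangentially displacement monotone.
\end{prop}

\begin{proof}
\emph{Step 1: reduction.} Let $\pi=\nabla\varphi(\xi)$ define a convex pair, and let $\E[\eta\cdot\zeta]=0$. Since $\cQ$ is continuous, we may approximate. If $\eta=0$, we replace it by a small nonzero variable orthogonal to $\zeta$. We then approximate $\xi,\eta,\zeta$ by simple variables on a common partition, normalize $\eta$, and project $\zeta$ on $\eta^\perp$. Finally we move the values of $\xi$ slightly and add a small multiple of $|x|^2$ to $\varphi$. So we may assume that $\E|\eta|^2=1$, that $\varphi$ is strictly convex, and that $(\xi,\pi,\eta,\zeta)$ takes finitely many values $(x_i,p_i,\eta_i,\zeta_i)$, with the $x_i$ distinct.

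\emph{Step 2: a final cost.} Let $\vartheta$ be a smooth cutoff, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For small $r>0$ put
\[
f(x):=\sum_i\vartheta\Big(\frac{x-x_i}r\Big)\zeta_i\cdot(x-x_i),\qquad g(x):=\sum_i\vartheta\Big(\frac{x-x_i}r\Big)\eta_i\cdot(x-x_i).
\]
Their Hessians vanish outside the annuli $r\le|x-x_i|\le2r$. Moreover,
\[
\|g\|_\infty\|\nabla^2f\|_\infty+\|f\|_\infty\|\nabla^2g\|_\infty\le\Lambda,
\]
with $\Lambda$ independent of $r$. Choose a radial, convex, Lipschitz function $\chi$ that vanishes for $|x|\le\frac12$ and satisfies $\nabla^2\chi\ge I_d$ for $\frac34\le|x|\le3$. Consider the convex Lipschitz function
\[
\max_i\Big\{\varphi(x_i)+p_i\cdot(x-x_i)+\Lambda r^2\chi\Big(\frac{x-x_i}r\Big)\Big\}.
\]
The terms containing $\chi$ are $O(r)$ on bounded sets, and $\varphi$ is strictly convex. So for small $r$ the $i$th function attains the maximum on $|x-x_i|\le3r$. Fix such an $r$. Let $\Phi$ be the convolution of this maximum with an even mollifier supported in $|x|\le r/8$. Then $\Phi$ is convex and its derivatives are bounded. Also $\nabla\Phi=p_i$ on $|x-x_i|\le r/4$, and $\nabla^2\Phi\ge\Lambda I_d$ on the annuli. Define
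\[
G(x,\mu):=\Phi(x)+f(x)\int g\dd\mu-g(x)\int f\dd\mu .
\]
This function satisfies Assumption \ref{as:1}, and $G_{xx}\ge0$. By antisymmetry, the term with $G_{x\mu}$ in \eqref{eq:Gmon} vanishes. Hence $G$ is displacement monotone. Furthermore,
\begin{equation}\label{eq:Gloc}
G_x(x,\mu)=p_i+\zeta_i\int g\dd\mu-\eta_i\int f\dd\mu\qquad\text{for }|x-x_i|\le r/4 .
\end{equation}
Fix $\eps>0$ with $\eps\max_i|\eta_i|\le r/8$, and let $\xi':=\xi+\eps\eta$. We have $f(\xi)=g(\xi)=0$, $\E f(\xi')=0$ and $\E g(\xi')=\eps$. Therefore $G_x(\xi,\cL_\xi)=\pi$ and $G_x(\xi',\cL_{\xi'})=\pi+\eps\zeta$.

\emph{Step 3: short time expansion.} Let $V$ be the solution for this $G$. By Proposition \ref{prop:link}(i), $\pa_xV$ is a decoupling field. Consider its flows from Section \ref{sec:3}, started at time $t=T-\tau$ from $\xi'$ and from $\xi$. Write $\Delta$ for the difference of a quantity along the two flows. Monotonicity of $V(t,\cdot)$ and integration by parts give
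\begin{equation}\label{eq:nec}
0\le\E[\Delta X_t\cdot\Delta Y_t]=\E[\Delta X_T\cdot\Delta Y_T]+\int_t^T\E\big[\Delta H_p\cdot\Delta Y_s-\Delta H_x\cdot\Delta X_s\big]\dd s .
\end{equation}
Let $A$ be the event that both final positions lie within $r/4$ of $\xi$. A fourth moment estimate gives $\mathbb P(A^c)=O(\tau^2)$. On $A$, \eqref{eq:Gloc} gives
\[
\Delta X_T\cdot\Delta Y_T=\Delta f\;\E^1[\Delta g]-\Delta g\;\E^1[\Delta f],
\]
where $f$ and $g$ are evaluated at the final positions. Both sides are bounded on all of $\Omega_0\times\Omega_1$, by \eqref{eq:flow} and the boundedness of $G_x,f,g$. The right side has expectation zero. Hence $\E[\Delta X_T\cdot\Delta Y_T]=O(\tau^2)$.

Divide \eqref{eq:nec} by $\tau$ and let $\tau\to0$. Since $\pa_xV$ is continuous up to time $T$, we obtain
\[
\E\big[\Delta H_p\cdot\eps\zeta-\Delta H_x\cdot\eps\eta\big]\ge0,
\]
where the differences are now taken between $(\xi',\cL_{\xi'},\pi+\eps\zeta)$ and $(\xi,\cL_\xi,\pi)$. Dividing by $\eps^2$ and letting $\eps\to0$ gives $\cQ_{\xi,\pi}(\eta,\zeta)\ge0$.
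\end{proof}

\section{Global well-posedness of the master equation}\label{sec:7}

\begin{thm}\label{thm:main}
Let $H$ satisfy Assumption \ref{as:1}, and let $\sigma,\sigma_0\in\R^{d\times d}$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item[(i)] $H$ is tangentially displacement monotone.
\item[(ii)] For every $T>0$ and every displacement monotone $G$ satisfying Assumption \ref{as:1}, the master equation \eqref{eq:master} has a unique classical solution $V$, and $V(t,\cdot)$ is displacement monotone for all $t\in[0,T]$.
\item[(iii)] For every such $G$ there is some $T>0$ for which \eqref{eq:master} has a classical solution that is displacement monotone at all times.
\end{enumerate}
In this case $\pa_{xx}V$ and $\pa_{x\mu}V$ are bounded by a constant depending only on $L$ and $T$. If Assumption \ref{as:2} also holds, then $V(t,\cdot)$ is fully $\cC^2$, with jointly continuous derivatives, and $\cA V$ is given term by term by \eqref{eq:A}.
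\end{thm}

\begin{proof}
Assume (i). Corollary \ref{cor:global} provides a decoupling field $U$ on $[0,T]$ whose master field $V$ is displacement monotone. By Lemmas \ref{lem:alg} and \ref{lem:convex}, $\pa_xV=U$. Proposition \ref{prop:C1} gives conditions (a), (b) and the stated bounds. By Proposition \ref{prop:link}, $V$ is a classical solution and it is the only one. This proves (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:nec}. The last assertion follows from Proposition \ref{prop:C2} and It\^o's formula.
\end{proof}

\begin{rmk}
The theorem can be combined with the transformation of \cite{BM}. Put $H^\alpha(x,\mu,p):=H(x,\mu,p-\alpha x)$ and $G^\alpha:=G+\frac\alpha2|x|^2$. Then $V$ solves \eqref{eq:master} for $(H,G)$ if and only if $V+\frac\alpha2|x|^2+\frac\alpha2(T-t)\tr a$ solves it for $(H^\alpha,G^\alpha)$. So the equation is globally well-posed if, for some $\alpha\in\R$, $G^\alpha$ is displacement monotone and $H^\alpha$ is tangentially displacement monotone.
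\end{rmk}

\begin{exa}[A sharp threshold]
Let $d=1$, $m(\mu):=\int y\dd\mu(y)$ and
\[
H(x,\mu,p)=\tfrac12p^2+c\,p\sin m(\mu)-\tfrac12x^2 .
\]
This Hamiltonian is not separable, and it satisfies Assumptions \ref{as:1} and \ref{as:2}. With $\theta:=c\cos\E\xi$,
\[
\cQ_{\xi,\pi}(\eta,\zeta)=\E\eta^2+\E\zeta^2+\theta\,\E\eta\,\E\zeta .
\]
If $\E[\eta\zeta]=0$, then $\E\eta\,\E\zeta=-{\rm Cov}(\eta,\zeta)$, and so
\[
2|\E\eta\,\E\zeta|=|\E\eta\,\E\zeta|+|{\rm Cov}(\eta,\zeta)|\le\tfrac12(\E\eta^2+\E\zeta^2).
\]
Equality holds for $\eta=1+Z$ and $\zeta=\pm(1-Z)$, where $Z$ is centered with variance one. Thus $H$ is tangentially displacement monotone exactly when $|c|\le4$.

On the other hand, the form \eqref{eq:Q} of $H^\alpha$, at $\eta=1$ and a constant $\zeta$, equals $\zeta^2+\theta\zeta+1-\alpha^2+\alpha\theta$. This is nonnegative for all $\zeta$ only if $|\theta-2\alpha|\le2$. Since $\theta$ takes both values $\pm c$, no $H^\alpha$ is displacement monotone when $|c|>2$.

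So for $2<|c|\le4$ the theorems of \cite{BMM,BM} apply to no final cost, while Theorem \ref{thm:main} applies to every displacement monotone one. For $|c|>4$ monotonicity is not propagated.
\end{exa}

\begin{exa}[No strong convexity]
Let $H=H_0(x,p)-F(x,\mu)$ satisfy Assumption \ref{as:1}. Suppose that $H_0$ is concave in $x$ and convex in $p$, and that $F$ is displacement monotone. Then $\cQ\ge0$, so Theorem \ref{thm:main} applies. This covers $H_0=\sqrt{1+|p|^2}$, which describes agents with bounded speed, and Hamiltonians that are affine in $p$ on open sets.
\end{exa}

\begin{exa}[Fully $\cC^2$ data need not give a fully $\cC^2$ solution]\label{ex:rough}
Let $d=1$, $\sigma=0$, $\sigma_0=\beta$, $H=p^2/2$ and $G(x,\mu)=\int W(x-y)\dd\mu(y)$. Take $W\in C^2(\R)$ even, with $W(0)=0$ and $1\le W''\le2$, and with $W''$ uniformly continuous and nowhere differentiable. The left side of \eqref{eq:Gmon} equals $\frac12\E\tE[W''(\xi-\tilde\xi)(\eta-\tilde\eta)^2]\ge0$. These data satisfy all the hypotheses of \cite{BMM}.

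The solution does not depend on $\beta$, by the translation argument of \cite{LW}. Indeed, by uniqueness the decoupling field for $\beta=0$ is invariant under simultaneous translations of $x$ and $\mu$. The common noise therefore only translates its flow, and \eqref{eq:dec} and \eqref{eq:V} are unchanged.

For $\beta=0$ the characteristics are straight lines. Start at time $T-\tau$, $\tau>0$, from $\mu_y:=\frac12(\delta_0+\delta_y)$. The final difference $S=S(y)$ between the two atoms solves $S+\tau W'(S)=y$, and the atom at $0$ moves to $\frac\tau2W'(S)$. Hence
\[
V(T-\tau,0,\mu_y)=\frac\tau8W'(S)^2+\frac12W(S),\qquad\frac{\rm d}{{\rm d}y}V(T-\tau,0,\mu_y)=\frac{W'(S)}4\Big(1+\frac1{1+\tau W''(S)}\Big).
\]
The map $S$ is a $C^1$ diffeomorphism, and $W'(S)\ne0$ for $y\neq0$. So the last function is not differentiable at any $y\ne0$. If $V(T-\tau,\cdot)$ were fully $\cC^2$, it would be differentiable everywhere. Thus, at the regularity assumed in \cite{BMM}, the derivatives in \eqref{eq:A} need not all exist, although $\cA V$ does.
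\end{exa}

\end{document}
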